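\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\FC}{\mathfrak{C}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cstar}{\texorpdfstring{\ensuremath{\mathrm{C}^*}}{C*}}
\newcommand{\cc}{\simeq_{\mathrm{cc}}}
\newcommand{\vscc}{\simeq_{\mathrm{vscc}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
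\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{conjecturei}[theoremi]{Conjecture}
\newtheorem{defii}[theoremi]{Definition}

\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\title[Averaging embeddings]{Uniqueness of actions on strongly self-absorbing \cstar-algebras by averaging embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\CD$ be a strongly self-absorbing \cstar-algebra, and let $\Gamma$ be a group built from the trivial group by extensions by $\IZ$ and countable directed unions. We give a short proof of two theorems of Szab\'o, both up to very strong cocycle conjugacy:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\CD$ carries exactly one strongly outer $\Gamma$-action, and this action is semi-strongly self-absorbing.
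\item Every $\Gamma$-action on $\CD$ is absorbed by every strongly outer $\Gamma$-action on a separable, unital, simple, nuclear, $\CD$-stable \cstar-algebra with at most one trace.
\end{enumerate}
Both follow from one explicit averaging formula for embeddings of $\CD$, which is Lipschitz for the completely bounded norm. The proof needs no Rokhlin dimension, no reduction to UHF-stable actions, no cohomology vanishing and no $KK$-theory.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This paper returns to the main results of Szab\'o's article \cite{Sz} and proves them by a more direct route. The background is Ocneanu's theorem \cite{Ocneanu}, by which a countable amenable group has only one outer action on the hyperfinite II$_1$-factor up to cocycle conjugacy. The closest \cstar-algebraic relatives of that factor are the strongly self-absorbing \cstar-algebras of Toms--Winter \cite{TW}, and for them Szab\'o proposed the following analogue \cite{Sz3,Sz}.

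\begin{conjecturei}\label{conj}
All strongly outer actions of a given countable torsion-free amenable group on a given strongly self-absorbing \cstar-algebra are semi-strongly self-absorbing and mutually cocycle conjugate.
\end{conjecturei}

Neither torsion-freeness nor amenability can be dropped; see \cite{Izumi} and \cite{Jones}. The first uniqueness results treated particular groups, mostly $\IZ^d$, on particular algebras. They are due, among others, to Kishimoto \cite{Kis95}, Nakamura \cite{Nakamura}, Matui \cite{Matui08,Matui11}, Izumi--Matui \cite{IM10}, Sato \cite{Sato10} and Matui--Sato \cite{MS12,MS14}. Torsion-free abelian groups were handled under the UCT in \cite{Sz3}, and poly-$\IZ$ groups acting on Kirchberg algebras in \cite{IM18}. The results of \cite{Sz} need no UCT and concern a class that contains all of these groups.

\begin{defii}
Let $\FC$ denote the isomorphism-closed class of groups generated from the trivial group by two operations: extensions by $\IZ$, and countable directed unions.
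\end{defii}

The two theorems below are \cite[Theorems C and D]{Sz}. We prove them as Corollaries \ref{cor:unique} and \ref{cor:absorb}. Their relative versions \cite[Theorems 3.1 and 3.2]{Sz} are contained in Theorem \ref{thm:relative}.

\begin{theoremi}\label{thm:C}
For $\Gamma\in\FC$ and a strongly self-absorbing \cstar-algebra $\CD$, the strongly outer actions $\Gamma\curvearrowright\CD$ are semi-strongly self-absorbing and form a single class under very strong cocycle conjugacy.
\end{theoremi}

\begin{theoremi}\label{thm:D}
With $\Gamma$ and $\CD$ as above, suppose that $A$ is a separable, unital, simple, nuclear \cstar-algebra which is $\CD$-stable and has at most one tracial state. If $\alpha:\Gamma\curvearrowright A$ is strongly outer and $\gamma:\Gamma\curvearrowright\CD$ is arbitrary, then $\alpha\otimes\gamma$ is very strongly cocycle conjugate to $\alpha$.
\end{theoremi}

We know of two earlier approaches. The original one is an induction over $\FC$, and its difficulty lies in passing from a normal subgroup $H$ to $\Gamma$ when $\Gamma/H\cong\IZ$. For absorption, it bounds the Rokhlin dimension with commuting towers relative to $H$ and applies the main theorem of \cite{SzRok}. Uniqueness takes a second argument. One reduces to UHF-stable actions by \cite[Theorem 6.6]{Sz3}, obtains Rokhlin projections for these by another application of \cite{SzRok}, and trivializes a cocycle by Kishimoto's method. The purely infinite case also uses Nakamura's Rokhlin theorem \cite{Nakamura}.

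The other approach is through classification. The uniqueness assertion of Conjecture \ref{conj} has been obtained in full by Gabe--Szab\'o \cite{GS} in the purely infinite case and, in a recent preprint, by Gardella \cite{Gardella} in the stably finite case. These results go far beyond $\FC$, and we do not recover them. They rest on existence and uniqueness theorems in equivariant $KK$-theory and on the Baum--Connes conjecture for amenable groups.

We keep Szab\'o's induction but replace the inductive step. Consider the space $Y$ of $H$-equivariant embeddings of $\CD$ into an ultrapower or a central sequence algebra, with the completely bounded distance. A generator of $\Gamma/H$ acts on $Y$ by an isometry, whose fixed points are the $\Gamma$-equivariant embeddings. The half-flip of $\CD$ provides paths between points of $Y$ that are Lipschitz in their endpoints and constant when the endpoints agree. We use them to spread the orbit of $\phi\in Y$ along two cyclic towers of heights $n$ and $n+1$, and once more to interpolate between the towers. The result is a $25$-Lipschitz map from any finite subset of $Y$ to the fixed point set, which does not move points that are already fixed (Theorem \ref{thm:average}). Applied to one point, it gives absorption. Applied to a fine chain between two fixed points, it gives the equivariant half-flip, and hence uniqueness. This construction replaces all the steps listed above for the original proof.

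Several ingredients are borrowed. The towers live in dimension drop algebras, and the actions on these algebras come from \cite[Section 2]{Sz}. So does the tracial case of Lemma \ref{lem:model}, which builds on \cite{Sato10,MS14} and which we reprove. The formal deductions in Section \ref{sec:3} also follow \cite{Sz}. Moving an embedding of $\CD$ slowly along a tower by a path to the half-flip is an idea of Hirshberg--Winter \cite[Theorem 4.4]{HW}, in the tradition of Herman--Ocneanu \cite{HO}. Lemma \ref{lem:paths} is a metric version of the homotopy arguments of Dadarlat--Winter \cite{DW}, Dadarlat--Pennig \cite{DP} and Szab\'o \cite[Section 3]{Sz2}. What is new, as far as we know, is Theorem \ref{thm:average} and its use for existence and uniqueness at once. The results we quote hold for every countable amenable group, including finite groups, for which Theorem \ref{thm:C} is false.

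Section \ref{sec:1} fixes notation and states the quoted results. Section \ref{sec:2} constructs the towers and carries out the averaging. Section \ref{sec:3} runs the induction over $\FC$.

\section{Preliminaries}\label{sec:1}

Groups are countable and discrete, tensor products are minimal, and a trace is a tracial state. The letter $\CD$ always denotes a strongly self-absorbing \cstar-algebra. Such an algebra is simple and nuclear, has at most one trace, and satisfies $\CD\cong\CD^{\otimes\infty}$ \cite{TW}. It absorbs the Jiang--Su algebra $\CZ$ \cite{Winter}, so $\CD$-stable algebras are $\CZ$-stable.

\begin{defi}
Actions $\alpha:\Gamma\curvearrowright A$ and $\beta:\Gamma\curvearrowright B$ on unital \cstar-algebras are \emph{cocycle conjugate}, $\alpha\cc\beta$, if $\beta$ is conjugate to $g\mapsto\ad(u_g)\circ\alpha_g$ for a unitary $\alpha$-cocycle $u$. They are \emph{very strongly cocycle conjugate}, $\alpha\vscc\beta$, if one can take $u_g=\lim_{t\to\infty}x_t\alpha_g(x_t^*)$ for a continuous unitary path $(x_t)_{t\geq0}$ with $x_0=1$. Both are equivalence relations and are compatible with tensor products.

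If $A$ has at most one trace, then $\alpha$ is \emph{strongly outer} if every $\alpha_g$ with $g\neq1$ is outer and, when there is a trace $\tau$, remains outer on $\pi_\tau(A)''$.
\end{defi}

\begin{nota}
Fix a free ultrafilter $\omega$ on $\IN$. For a separable unital \cstar-algebra $A$, let $A_\omega$ be its norm ultrapower and let $F(A)=A_\omega\cap A'$. An action on $A$ and the induced actions on these algebras are denoted by the same letter. We write $B^H$ for the algebra of $H$-fixed elements of $B$, and $\Hom_H(E,B)$ for the set of \emph{unital} $H$-equivariant $*$-homomorphisms $E\to B$. We give this set the metric
\[
d(\phi,\psi)=\|\phi-\psi\|_{\mathrm{cb}}.
\]
This distance does not increase if both maps are composed with a $*$-homomorphism, tensored with an identity map, or extended to ultrapowers. For unitaries $u,u'$ we have $d(\ad(u)\circ\phi,\ad(u')\circ\phi)\leq2\|u-u'\|$.
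\end{nota}

We use Kirchberg's $\eps$-test \cite[Lemma 3.1]{KR} in its usual form. Consider countably many bounded variables in $A_\omega$ or $F(A)$, subject to countably many non-strict upper bounds on norms, or on $2$-norms for a limit trace. The expressions being bounded are matrices of $*$-polynomials in the variables, their $\Gamma$-translates and given elements of $A_\omega$. If any finitely many conditions can be met up to any positive error, then all can be met exactly. A $*$-homomorphism on a separable algebra is described by countably many such variables. Equivariance, and an upper bound for $d$, each amount to countably many such conditions.

The next lemma is the standard reindexation argument.

\begin{lemma}\label{lem:reindex}
Let $\Gamma$ act on separable unital \cstar-algebras $A$ and $E$, where $E$ is nuclear and $\Hom_\Gamma(E,F(A))\neq\emptyset$. Let $B$ be $A_\omega$ or $F(A)$. Let $C$ and $P$ be separable invariant \cstar-subalgebras with
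\[
1\in C\subseteq B,\qquad C\otimes E\subseteq P\subseteq(C\otimes E)_\omega .
\]
Then there is $\kappa\in\Hom_\Gamma(P,B)$ with $\kappa(c\otimes1)=c$ for all $c\in C$.
\end{lemma}

\begin{proof}
Representing sequences for an element of $\Hom_\Gamma(E,F(A))$ give maps $E\to A$ that are approximately equivariant approximate $*$-homomorphisms and almost commute with any prescribed finite subset of $A$. Fix a dense sequence in $\mathrm{C}^*(A,C)$ and representatives of its members. Choose maps as above with increasing accuracy, the $k$-th one almost commuting with the $k$-th terms of the first $k$ representatives. They define $\theta\in\Hom_\Gamma(E,F(A)\cap C')$. By nuclearity, $\kappa_0(c\otimes x)=c\,\theta(x)$ defines an element of $\Hom_\Gamma(C\otimes E,B)$.

For $x\in P$, pick a representing sequence $(x_k)$ in $C\otimes E$, constant if $x\in C\otimes E$. The maps $x\mapsto\kappa_0(x_k)$ satisfy each condition required of $\kappa$ in the limit $k\to\omega$. Now apply the $\eps$-test.
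\end{proof}

Semi-strongly self-absorbing actions were introduced in \cite{Sz1}. We need only the following general facts about them, the first of which may serve as the definition. Let $\iota_1,\iota_2:\CD\to\CD\otimes\CD$ be the two factor embeddings.

\begin{theorem}[see \cite{Sz1,Sz2,Sz3}]\label{thm:ssa}
Let $\gamma:\Gamma\curvearrowright\CD$ be an action of an amenable group.
\begin{enumerate}
\item\label{ssa:char} $\gamma$ is semi-strongly self-absorbing if and only if $\Hom_\Gamma(\CD,F(\CD))\neq\emptyset$ and $\ad(v)\circ\iota_1=\iota_2$ for some unitary $v\in(\CD\otimes\CD)_\omega^\Gamma$.
\item\label{ssa:path} In that case, $v$ can be chosen homotopic to $1$ in $\CU\big((\CD\otimes\CD)_\omega^\Gamma\big)$.
\item\label{ssa:mcduff} In that case, every action $\alpha$ on a separable unital \cstar-algebra $A$ satisfies
\[
\alpha\cc\alpha\otimes\gamma\iff\Hom_\Gamma(\CD,F(A))\neq\emptyset\iff\alpha\vscc\alpha\otimes\gamma .
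\]
\end{enumerate}
\end{theorem}

Here $(\CD\otimes\CD)_\omega^\Gamma$ means the fixed point algebra of the ultrapower. Part \ref{ssa:char} and the first equivalence in \ref{ssa:mcduff} are \cite[Theorems 4.6 and 4.7]{Sz1}. For the rest, $\gamma\cc\gamma\otimes\id_\CZ$ by \cite[Theorem 5.2]{Sato19} or \cite[Theorem C]{SzSI} if $\CD$ is finite, and by \cite[Theorem 3.4]{SzKP} otherwise. Hence $(\CD\otimes\CD)_\omega^\Gamma$ is $K_1$-injective and $\gamma$ is unitarily regular \cite[Proposition 2.19]{Sz2}. Since $v$ can be taken to be a commutator of fixed unitaries \cite[Proposition 3.6]{Sz2}, this gives \ref{ssa:path}. The second equivalence in \ref{ssa:mcduff} is then \cite[Theorem 3.2]{Sz3}. Some of our references use sequence algebras instead of ultrapowers. One translates by the quotient map in one direction and by passing to subsequences in the other.

Strong outerness enters only through the next statement.

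\begin{theorem}\label{thm:outer}
Let $A$ be a separable, unital, simple, nuclear, $\CZ$-stable \cstar-algebra, and let $\alpha:\Gamma\curvearrowright A$ be a strongly outer action of an amenable group. In \ref{outer:ocneanu} and \ref{outer:SI}, assume that $A$ has a unique trace $\tau$, with limit trace $\tau_\omega$, and put $M=\pi_\tau(A)''$.
\begin{enumerate}
\item\label{outer:ocneanu} The canonical map $\rho:F(A)\to M^\omega\cap M'$ is surjective, with kernel $J=\{x:\tau_\omega(x^*x)=0\}$. For each unitary representation $\nu:\Gamma\to\CU(M_n)$, the system $(M_n,\ad\nu)$ embeds unitally and equivariantly into $M^\omega\cap M'$.
\item\label{outer:SI} If $e,f\in F(A)^\Gamma$ are positive contractions with $e\in J$ and $\inf_k\tau_\omega(f^k)>0$, then some $s\in F(A)^\Gamma$ satisfies $s^*s=e$ and $fs=s$.
\item\label{outer:pi} If $A$ has no trace, there is an isometry $r\in F(A)$ with $r^*\alpha_g(r)=0$ for all $g\neq1$.
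\end{enumerate}
\end{theorem}

Surjectivity in \ref{outer:ocneanu} is \cite[Theorem 3.3]{KR}. The embedding exists because $M$ is the hyperfinite II$_1$-factor, so that the action on $M$ absorbs $(\ad\nu)^{\otimes\infty}$ up to cocycle conjugacy \cite{Ocneanu}. Part \ref{outer:SI} is the equivariant property (SI) of Matui and Sato \cite{MS14,Sato19}; see \cite[Theorem B]{SzSI}. In \ref{outer:pi}, $A$ is a Kirchberg algebra \cite{Rordam}, and the statement is recorded in \cite[Theorem 3.15]{GS}. It involves no classification. Indeed, $F(A)$ is simple and purely infinite, and the action on it is outer \cite[Lemma 2]{Nakamura}. Kishimoto's lemma \cite{Kis81} and the $\eps$-test give a nonzero positive $x\in F(A)$ with $x\alpha_g(x)=0$ for $g\neq1$. One takes $r=xy$, where $y^*x^2y=1$.

Finally, we need generators and relations for the dimension drop algebra
\[
Z_{n,n+1}=\{f\in C([0,1],M_n\otimes M_{n+1}) : f(0)\in M_n\otimes1,\ f(1)\in1\otimes M_{n+1}\}.
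\]
Matrix units are indexed from $0$, and $M_n$ is the upper left corner of $M_{n+1}$. Let $P_+,P_-\in M_n\otimes M_n\subset M_n\otimes M_{n+1}$ be the projections onto the symmetric and the antisymmetric tensors. Thus $P_++e^{\pi it}P_-$ is a unitary path in $M_n\otimes M_n$ from the unit to the flip.

\begin{theorem}[{\cite[Proposition 5.1]{RW}, \cite[Proposition 2.1]{Sato10}}]\label{thm:RW}
For $n\geq2$, $0\leq j<n$ and $t\in[0,1]$, put
\begin{gather*}
y_t=P_++e^{\pi it}P_-+\cos(\pi t/2)^{1/2}\,(1\otimes e_{nn}),\\
c_j(t)=y_t(e_{0j}\otimes1)y_t^*,\qquad
s(t)=\sin(\pi t/2)\,y_t\sum_{k=0}^{n-1}e_{0k}\otimes e_{kn}.
\end{gather*}
With these generators, $Z_{n,n+1}$ is the universal unital \cstar-algebra for the relations
\begin{equation}\label{eq:relations}
c_0\geq0,\qquad c_jc_k^*=\delta_{jk}c_0^2,\qquad\sum_{j=0}^{n-1}c_j^*c_j+s^*s=1,\qquad c_0s=s.
\end{equation}
\end{theorem}

\section{Averaging along two towers}\label{sec:2}

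\begin{nota}\label{nota:model}
In this section $\Gamma$ is amenable, $H\subset\Gamma$ is a normal subgroup with $\Gamma/H\cong\IZ$, and $g_0\in\Gamma$ maps to a generator. For $p\geq2$ put
\[
\lambda_p=\diag\big(e^{2\pi ij/p}\big)_{j=0}^{p-1}\in M_p .
\]
We let $\delta:\Gamma\curvearrowright Z_{n,n+1}$ be the action that is trivial on $H$ and in which $g_0$ acts by pointwise conjugation with $\lambda_n\otimes(\lambda_n\oplus1)$. The diagonal entries of $\lambda_n\oplus1$ are $e^{2\pi ij/n}$ for $0\leq j\leq n$. Hence
\begin{equation}\label{eq:close}
\|(\lambda_n\oplus1)-\lambda_{n+1}\|\leq2\pi/n .
\end{equation}
\end{nota}

\begin{lemma}[cf.\ {\cite[Lemma 2.9]{Sz}}]\label{lem:model}
Let $A$ be a separable, unital, simple, nuclear, $\CZ$-stable \cstar-algebra with at most one trace, and let $\alpha:\Gamma\curvearrowright A$ be strongly outer. Then $\Hom_\Gamma(Z_{n,n+1},F(A))\neq\emptyset$ for all $n\geq2$.
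\end{lemma}

\begin{proof}
Let $\zeta:\Gamma\to\IT$ be the character with $\zeta|_H=1$ and $\zeta(g_0)=e^{2\pi i/n}$. The unitary $\lambda_n\otimes(\lambda_n\oplus1)$ commutes with $y_t$ and with each $e_{0k}\otimes e_{kn}$. So $\delta_g(c_j)=\zeta(g)^{-j}c_j$ and $\delta_g(s)=s$. By Theorem \ref{thm:RW}, it suffices to find $c_j,s\in F(A)$ satisfying \eqref{eq:relations} and
\begin{equation}\label{eq:eigen}
\alpha_g(c_j)=\zeta(g)^{-j}c_j,\qquad\alpha_g(s)=s\qquad(g\in\Gamma).
\end{equation}

Suppose first that $A$ has a trace. Apply Theorem \ref{thm:outer}\ref{outer:ocneanu} to $\nu=\diag(\zeta^j)_{j=0}^{n-1}$, and lift the matrix units $e_{0j}\in M^\omega\cap M'$ to $x_j\in F(A)$ with $x_0\geq0$. Let $C$ be the unital invariant \cstar-algebra that the $x_j$ generate. Take an approximate unit of $C\cap J$ that is quasicentral for $C$, average it over F{\o}lner sets, and apply the $\eps$-test. This gives a fixed positive contraction $e\in J\cap C'$ with $(1-e)(C\cap J)=0$.

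Put $c_j=(1-e)^{1/2}x_j$. The factor $(1-e)^{1/2}$ is fixed, commutes with $C$ and annihilates $C\cap J$. Therefore
\[
c_0\geq0,\quad c_jc_k^*=\delta_{jk}c_0^2,\quad\sum_jc_j^*c_j=1-e,\quad\alpha_g(c_j)=\zeta(g)^{-j}c_j .
\]
In particular $c_0$ is a fixed positive contraction. Since $\rho(c_0)=e_{00}$, we have $\tau_\omega(c_0^k)=1/n$ for all $k\geq1$. Theorem \ref{thm:outer}\ref{outer:SI} with $f=c_0$ supplies $s$.

Now suppose that $A$ has no trace, and take $r$ from Theorem \ref{thm:outer}\ref{outer:pi}. For a nonempty finite set $K\subset\Gamma$ and $0\leq j<n$, put $r_{j,K}=|K|^{-1/2}\sum_{h\in K}\zeta(h)^{-j}\alpha_h(r)$. Then
\[
r_{j,K}^*r_{k,K}=\frac1{|K|}\sum_{h\in K}\zeta(h)^{j-k},\qquad
\|\alpha_g(r_{j,K})-\zeta(g)^jr_{j,K}\|^2=\frac{|gK\triangle K|}{|K|}.
\]
The means of a nontrivial character along a F{\o}lner sequence tend to $0$. So the $\eps$-test gives $r_j\in F(A)$ with $r_j^*r_k=\delta_{jk}$ and $\alpha_g(r_j)=\zeta(g)^jr_j$. The elements $c_j=r_0r_j^*$ and $s=r_0(1-\sum_jr_jr_j^*)$ satisfy \eqref{eq:relations} and \eqref{eq:eigen}.
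\end{proof}

\begin{nota}\label{nota:setting}
For the rest of the section, fix actions $\gamma:\Gamma\curvearrowright\CD$ and $\alpha:\Gamma\curvearrowright A$, where $A$ is any separable unital \cstar-algebra. We assume:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{hyp:a} $\gamma|_H$ is semi-strongly self-absorbing;
\item\label{hyp:b} $\Hom_H(\CD,F(A))\neq\emptyset$;
\item\label{hyp:c} $\Hom_\Gamma(Z_{n,n+1},F(A))\neq\emptyset$ for all $n\geq2$.
\end{enumerate}
Let $B$ be either $A_\omega$ or $F(A)$, and put
\[
Y=\Hom_H(\CD,B),\qquad\sigma(\phi)=\alpha_{g_0}\circ\phi\circ\gamma_{g_0}^{-1}.
\]
The set $Y$ is nonempty by \ref{hyp:b}. Since $H$ is normal, $\sigma$ is a bijective isometry of $Y$. Its fixed point set is $\Hom_\Gamma(\CD,B)$.
\end{nota}

\begin{lemma}\label{lem:paths}
There is $L>0$ such that the following holds for every nonempty finite set $S\subseteq Y$.
\begin{enumerate}
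\item\label{paths:unitary} For $\phi,\psi\in S$ there is a unitary $u\in B^H$ with $\ad(u)\circ\phi=\psi$ and $\|u-1\|\leq d(\phi,\psi)$.
\item\label{paths:m} There are maps $m_t:S\times S\to Y$, for $t\in[0,1]$, such that
\begin{gather}
m_0(\phi,\psi)=\phi,\qquad m_1(\phi,\psi)=\psi,\qquad m_t(\phi,\phi)=\phi,\label{eq:ends}\\
d\big(m_t(\phi,\psi),m_{t'}(\phi',\psi')\big)\leq3d(\phi,\phi')+2d(\psi,\psi')+4L|t-t'|.\label{eq:lip}
\end{gather}
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{hyp:a} and Theorem \ref{thm:ssa}\ref{ssa:path}, there is a unitary path $(v_t)_{t\in[0,1]}$ in $(\CD\otimes\CD)_\omega^H$ with $v_0=1$ and $v_1(x\otimes1)v_1^*=1\otimes x$ for all $x\in\CD$. As $v_1$ is a finite product of exponentials, we can take the path to be $L$-Lipschitz for some $L>0$. This choice does not involve $S$.

Let $C\subseteq B$ be the \cstar-algebra generated by the ranges of the maps in $S$. For $\phi\in S$, the unitaries $(\phi\otimes\id_\CD)_\omega(v_t)$ lie in $(C\otimes\CD)_\omega^H$. Together with $C\otimes\CD$, these finitely many continuous paths generate a separable $H$-invariant \cstar-algebra $P$. By \ref{hyp:b} and Lemma \ref{lem:reindex}, there is $\kappa\in\Hom_H(P,B)$ with $\kappa(c\otimes1)=c$ for $c\in C$. Define
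\[
w_t(\phi)=\kappa\big((\phi\otimes\id_\CD)_\omega(v_t)\big)\in\CU(B^H).
\]
Then $w_0(\phi)=1$ and
\[
\|w_t(\phi)-w_{t'}(\phi')\|\leq d(\phi,\phi')+L|t-t'|.
\]
Moreover $w_1(\phi)\phi(x)w_1(\phi)^*=\kappa(1\otimes x)$ does not depend on $\phi$. Both assertions follow on setting
\[
u=w_1(\psi)^*w_1(\phi),\qquad m_t(\phi,\psi)=\ad\big(w_t(\psi)^*w_t(\phi)\big)\circ\phi.\qedhere
\]
\end{proof}

The maps $m_t$ need not commute with $\sigma$. In the next proof, the identity $m_t(\phi,\phi)=\phi$ makes up for this.

\begin{theorem}\label{thm:average}
For every nonempty finite set $S\subseteq Y$ there is a map $R:S\to\Hom_\Gamma(\CD,B)$ such that
\[
d(R(\phi),R(\psi))\leq25\,d(\phi,\psi)\qquad(\phi,\psi\in S),
\]
and $R(\phi)=\phi$ whenever $\phi\in S$ is $\Gamma$-equivariant.
\end{theorem}

\begin{proof}
Fix $n\geq2$ and put $N=n(n+1)$. The letter $p$ stands for $n$ or $n+1$.

\textbf{Step 1: Along each tower.}
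Take maps $m_t$ from Lemma \ref{lem:paths} for the set $S\cup\sigma^n(S)\cup\sigma^{n+1}(S)$. For $\phi\in S$ define $a_p^\phi:\IZ\to Y$ by
\[
a_p^\phi(jp+l)=\sigma^{jp}\big(m_{l/p}(\phi,\sigma^p(\phi))\big)\qquad(j\in\IZ,\ 0\leq l\leq p).
\]
By \eqref{eq:ends}, the two definitions at a multiple $k$ of $p$ agree and give $\sigma^k(\phi)$. By construction and \eqref{eq:lip}, we have for all $k\in\IZ$ that
\begin{gather}
a_p^\phi(k+p)=\sigma^p\big(a_p^\phi(k)\big),\label{eq:period}\\
d\big(a_p^\phi(k+1),a_p^\phi(k)\big)\leq4L/n,\qquad
d\big(a_p^\phi(k),a_p^\psi(k)\big)\leq5\,d(\phi,\psi).\label{eq:slow}
\end{gather}

\textbf{Step 2: Between the towers.}
Take maps $m'_t$ from Lemma \ref{lem:paths} for the finite set of all $a_p^\phi(k)$ with $\phi\in S$, $p\in\{n,n+1\}$ and $0\leq k\leq N$. Define continuous paths in $Y$ by
\[
f_k^\phi(t)=\sigma^{-k}\Big(m'_t\big(a_n^\phi(k),a_{n+1}^\phi(k)\big)\Big)\qquad(0\leq k\leq N,\ t\in[0,1]).
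\]
The two arguments of $m'_t$ both equal $\phi$ when $k=0$, and both equal $\sigma^N(\phi)$ when $k=N$. Hence
\begin{equation}\label{eq:cyclic}
f_0^\phi(t)=\phi=f_N^\phi(t).
\end{equation}
By \eqref{eq:period}, the initial point $f_k^\phi(0)=\sigma^{-k}(a_n^\phi(k))$ depends only on $k$ modulo $n$. Likewise $f_k^\phi(1)$ depends only on $k$ modulo $n+1$. For $0\leq k<N$, \eqref{eq:lip} and \eqref{eq:slow} give
\begin{equation}\label{eq:f}
d\big(\sigma(f_{k+1}^\phi(t)),f_k^\phi(t)\big)\leq20L/n,\qquad
d\big(f_k^\phi(t),f_k^\psi(t)\big)\leq25\,d(\phi,\psi).
\end{equation}

\textbf{Step 3: The average.}
For $k\in\IZ/p\IZ$, let $q_k^{(p)}\in M_p$ be the projection onto the line through $\lambda_p^{-k}(1,\dots,1)$. These $p$ projections are pairwise orthogonal and sum to $1$. As $n$ and $n+1$ are coprime, the projections $q_k=q_k^{(n)}\otimes q_k^{(n+1)}$, for $k\in\IZ/N\IZ$, are also pairwise orthogonal and sum to $1$. They satisfy $\ad(\lambda_n\otimes\lambda_{n+1})(q_k)=q_{k-1}$.

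Let $C\subseteq B$ be a separable $\Gamma$-invariant \cstar-algebra containing the ranges of all $f_k^\phi(t)$. For $x\in\CD$ put
\[
\Phi^\phi(x)(t)=\sum_{k=0}^{N-1}f_k^\phi(t)(x)\otimes q_k\ \in\ C\otimes M_n\otimes M_{n+1}.
\]
The sum of the $q_k$ over a residue class modulo $n$ lies in $M_n\otimes1$. The sum over a class modulo $n+1$ lies in $1\otimes M_{n+1}$. So the periodicity at $t=0$ and $t=1$ shows that $\Phi^\phi(x)\in C\otimes Z_{n,n+1}$. Thus $\Phi^\phi\in\Hom_H(\CD,C\otimes Z_{n,n+1})$, and $d(\Phi^\phi,\Phi^\psi)\leq25\,d(\phi,\psi)$ by \eqref{eq:f}. If $\sigma(\phi)=\phi$, then every $a_p^\phi(k)$ and every $f_k^\phi(t)$ equals $\phi$, so $\Phi^\phi=\phi\otimes1$.

By \eqref{eq:cyclic}, the map $\big(\alpha_{g_0}\otimes\ad(\lambda_n\otimes\lambda_{n+1})\big)\circ\Phi^\phi\circ\gamma_{g_0}^{-1}$ is given by the same formula as $\Phi^\phi$, with $\sigma(f_{k+1}^\phi(t))$ in place of $f_k^\phi(t)$. Hence \eqref{eq:f} and \eqref{eq:close} yield
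\[
d\big((\alpha\otimes\delta)_{g_0}\circ\Phi^\phi\circ\gamma_{g_0}^{-1},\ \Phi^\phi\big)\leq(20L+4\pi)/n .
\]

By \ref{hyp:c} and Lemma \ref{lem:reindex}, there is $\kappa\in\Hom_\Gamma(C\otimes Z_{n,n+1},B)$ with $\kappa(c\otimes1)=c$. Put $R_n(\phi)=\kappa\circ\Phi^\phi$. Then $R_n:S\to Y$ is $25$-Lipschitz, fixes the $\Gamma$-equivariant members of $S$, and satisfies
\[
d\big(\sigma(R_n(\phi)),R_n(\phi)\big)\leq(20L+4\pi)/n .
\]
Since $L$ does not depend on $n$, the $\eps$-test produces $R$.
\end{proof}

\begin{cor}\label{cor:step}
The set $\Hom_\Gamma(\CD,B)$ is nonempty, and any two of its elements are conjugate by a unitary in $B^\Gamma$.
\end{cor}

\begin{proof}
For the first claim, apply Theorem \ref{thm:average} to one point of $Y$.

Let $\phi,\psi\in\Hom_\Gamma(\CD,B)$. By Lemma \ref{lem:paths}\ref{paths:m}, they are joined by a finite chain in $Y$ with steps shorter than $1/25$. Theorem \ref{thm:average} turns this into a chain in $\Hom_\Gamma(\CD,B)$ with the same endpoints and with steps shorter than $1$. So we may assume that $d(\phi,\psi)<1$.

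Consider the convex set
\[
\{z\in B^H:\ \|z-1\|\leq d(\phi,\psi),\ \ z\phi(x)=\psi(x)z\text{ for all }x\in\CD\}.
\]
It is nonempty by Lemma \ref{lem:paths}\ref{paths:unitary}. It is $\alpha_{g_0}$-invariant because $H$ is normal and $\phi,\psi$ are $\Gamma$-equivariant. Ces\`aro means and the $\eps$-test show that it contains an element $z$ fixed by $\alpha_{g_0}$, and hence by $\Gamma$. This $z$ is invertible, and $z^*z$ commutes with $\phi(\CD)$. The unitary $z|z|^{-1}\in B^\Gamma$ therefore conjugates $\phi$ to $\psi$.
\end{proof}

\section{Uniqueness and absorption of actions}\label{sec:3}

\begin{theorem}\label{thm:relative}
Let $H$ be a normal subgroup of an amenable group $\Gamma$ with $\Gamma/H\in\FC$, and let $\gamma:\Gamma\curvearrowright\CD$ be an action.
\begin{enumerate}
\item\label{rel:absorb} Let $A$ be a separable, unital, simple, nuclear, $\CD$-stable \cstar-algebra with at most one trace, and let $\alpha:\Gamma\curvearrowright A$ be strongly outer. If $\gamma$ is semi-strongly self-absorbing and $\alpha|_H\cc(\alpha\otimes\gamma)|_H$, then $\alpha\vscc\alpha\otimes\gamma$.
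\item\label{rel:ssa} If $\gamma$ is strongly outer and $\gamma|_H$ is semi-strongly self-absorbing, then $\gamma$ is semi-strongly self-absorbing.
\item\label{rel:unique} Let $\gamma$ and $\gamma':\Gamma\curvearrowright\CD$ both satisfy the hypotheses of \ref{rel:ssa}. If $\gamma|_H\cc\gamma'|_H$, then $\gamma\vscc\gamma'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Call a group $\Lambda$ \emph{good} if \ref{rel:absorb} and \ref{rel:ssa} hold for all data with $\Gamma/H\cong\Lambda$. The trivial group is good by Theorem \ref{thm:ssa}\ref{ssa:mcduff}. Strong outerness passes to subgroups, and so does semi-strong self-absorption by Theorem \ref{thm:ssa}\ref{ssa:char}. It follows that an extension of good groups is good: go from $H$ to the intermediate normal subgroup, and from there to $\Gamma$.

Suppose that $\Gamma/H$ is a directed union of good subgroups, with preimages $\Gamma_i\subseteq\Gamma$. By Theorem \ref{thm:ssa}, the conclusion of \ref{rel:absorb} asks for an equivariant map $\CD\to F(A)$. That of \ref{rel:ssa} asks for an equivariant map $\CD\to F(\CD)$ and a fixed unitary conjugating $\iota_1$ to $\iota_2$. These exist for each $\Gamma_i$. Every finite subset of $\Gamma$ lies in some $\Gamma_i$, so they exist for $\Gamma$ by the $\eps$-test.

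To see that every group in $\FC$ is good, it remains to treat $\Gamma/H\cong\IZ$. In the situation of \ref{rel:absorb}, conditions \ref{hyp:a} and \ref{hyp:b} of Notation \ref{nota:setting} hold by Theorem \ref{thm:ssa}, and \ref{hyp:c} holds by Lemma \ref{lem:model}. Corollary \ref{cor:step} gives $\Hom_\Gamma(\CD,F(A))\neq\emptyset$. Hence $\alpha\vscc\alpha\otimes\gamma$.

In the situation of \ref{rel:ssa}, the three conditions hold for $(A,\alpha)=(\CD,\gamma)$, for the same reasons. So $\Hom_\Gamma(\CD,F(\CD))\neq\emptyset$. They also hold for $(A,\alpha)=(\CD\otimes\CD,\gamma\otimes\gamma)$, since $\iota_1$ induces a unital equivariant map $F(\CD)\to F(\CD\otimes\CD)$. Corollary \ref{cor:step} with $B=(\CD\otimes\CD)_\omega$ shows that a unitary in $B^\Gamma$ conjugates $\iota_1$ to $\iota_2$. By Theorem \ref{thm:ssa}\ref{ssa:char}, $\gamma$ is semi-strongly self-absorbing. This proves \ref{rel:absorb} and \ref{rel:ssa}.

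In \ref{rel:unique}, both actions are semi-strongly self-absorbing by \ref{rel:ssa}. By Theorem \ref{thm:ssa} we have $\gamma|_H\cc(\gamma\otimes\gamma)|_H\cc(\gamma\otimes\gamma')|_H$, and likewise with the roles exchanged. Two applications of \ref{rel:absorb} give $\gamma\vscc\gamma\otimes\gamma'\cong\gamma'\otimes\gamma\vscc\gamma'$.
\end{proof}

Let $\beta$ be the action of $\Gamma$ on $\bigotimes_{\Gamma\times\IN}\CD\cong\CD$ by translation in the first index. Then $\beta$ is strongly outer, and so is $\beta\otimes\gamma$ for every action $\gamma:\Gamma\curvearrowright\CD$. To see this, place a fixed non-scalar element of $\CD$ at the site $(1,k)$ and call it $x_k$. The sequence $(x_k)$ is central. For $g\neq1$, the norm of $\beta_g(x_k)-x_k$ is a nonzero constant, and so is its $2$-norm if $\CD$ has a trace. An inner automorphism would force the norm to tend to zero. An automorphism that is inner on the weak closure would do the same for the $2$-norm.

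\begin{cor}\label{cor:unique}
For $\Gamma\in\FC$, strongly outer actions $\Gamma\curvearrowright\CD$ exist, are semi-strongly self-absorbing, and are mutually very strongly cocycle conjugate.
\end{cor}

\begin{proof}
The action $\beta$ is an example. Groups in $\FC$ are amenable, and the action of the trivial group on $\CD$ is semi-strongly self-absorbing because $\CD$ is strongly self-absorbing. So parts \ref{rel:ssa} and \ref{rel:unique} of Theorem \ref{thm:relative} apply with $H=\{1\}$.
\end{proof}

\begin{cor}\label{cor:absorb}
Let $\Gamma\in\FC$, and let $\alpha$ be a strongly outer $\Gamma$-action on a separable, unital, simple, nuclear, $\CD$-stable \cstar-algebra with at most one trace. Then $\alpha\vscc\alpha\otimes\gamma$ for all actions $\gamma:\Gamma\curvearrowright\CD$.
\end{cor}

\begin{proof}
Both $\beta$ and $\beta\otimes\gamma$ are strongly outer actions on copies of $\CD$, so they are semi-strongly self-absorbing by Corollary \ref{cor:unique}. By Theorem \ref{thm:relative}\ref{rel:absorb} with $H=\{1\}$, the action $\alpha$ absorbs each of them. Hence
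\[
\alpha\vscc\alpha\otimes(\beta\otimes\gamma)=(\alpha\otimes\beta)\otimes\gamma\vscc\alpha\otimes\gamma.\qedhere
\]
\end{proof}

\end{document}
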